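\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fr}{\frac12}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\model}[2]{\underset{\mbox{\rule{0pt}{11pt}\rm #1}}{\mat{#2}}}
\newcommand{\cs}[1]{\medskip\noindent$\mathbf{\{#1\}}$}

\title{Stochastic projectors and Hecke relations for interacting particle systems: short proofs of two classifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exclusion processes, voter models and reacting random walks on $\Z$ can be generated by idempotent two-site operators. Povolotsky, Pyatov, Tribe, Westbury and Zaboronski showed that the reflection symmetric operators of this kind form nine families. We give a self-contained proof of about a page. Counting particles reduces the operator to a $3\times3$ projector, and the signs of the entries of a rank one matrix then determine the list. The same approach gives a short proof, with no computer algebra, of their second classification, which concerns operators satisfying the Hecke relations. It also removes the Ansatz under which that theorem was obtained. There are still eleven families, two of which acquire a parameter.
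\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Idempotent generators}
Let $\sigma$ be a transition matrix on the four states $11,10,01,00$ of a pair of sites. Updating every pair of neighbours in $\Z$ by $\sigma$, at rate one, defines a Markov process on $\{0,1\}^\Z$ with generator
\[
L=\sum_{n\in\Z}(\sigma_n-I),
\]
where $\sigma_n$ is a copy of $\sigma$ acting at sites $n,n+1$. In many solvable examples $\sigma^2=\sigma$, and often there is also a constant $Q\in\R$ for which the deformed braid relation
\begin{equation}\label{braid}
\sigma_1\sigma_2\sigma_1-Q\sigma_1=\sigma_2\sigma_1\sigma_2-Q\sigma_2
\end{equation}
holds. The operators $\sigma_n$ then represent a Hecke algebra.

Povolotsky, Pyatov, Tribe, Westbury and Zaboronski \cite{PPTWZ} used this structure to explain Markov dualities. Their main result \cite[Theorem 2]{PPTWZ} lists the idempotent $\sigma$ that are symmetric under reflection. A companion result \cite[Theorem 6]{PPTWZ} lists the idempotent solutions of (\ref{braid}), assuming that certain entries of $\sigma$ vanish.

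\subsection{Literature review}
The proof of the main result in \cite[Sections 6.1, 6.2]{PPTWZ} splits $\sigma$ into a $3\times3$ block and a scalar. It uses an expansion in Pauli matrices to decide when there is a second fixed vector of the form $w\otimes w$, and then solves for $\sigma$ through nested cases depending on $w$. The companion result is proved by a computer assisted search through the $64$ entries of the braid relation. We know of no other published proof of either theorem.

Idempotent stochastic matrices of any size were described by Doob \cite{Doob}; see \cite[Theorem 4.4]{DGU} or \cite[Theorem 2.18]{BS1} for recent accounts. One could reach the nine families by first proving that structure theorem and then enumerating the decompositions into recurrent classes and transient states that respect the reflection. Our Lemmas \ref{corank} and \ref{ranktwo} are special cases of Doob's description, each with a direct proof of a few lines. For three states the dichotomy in Lemma \ref{corank} also occurs in the work of Baake and Sumner on Markov embedding \cite[Section 3.1]{BS2}. Passing to the particle number is an instance of lumping \cite{KS}.

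Hecke algebras were linked to reaction-diffusion processes in \cite{AR,ADHR}. Hietarinta \cite{H} found all constant $4\times4$ solutions of the Yang--Baxter equation by computer, up to changes of basis that need not preserve positivity. Stochastic solutions that are tensor products of commuting matrices were noted by Roshani and Khorrami \cite[Section 6]{RK}. Our proofs do not rely on any of the results just cited.

\subsection{Aims and organisation}
Our aim is to prove the main theorem of \cite{PPTWZ} with almost no calculation. We keep the first step of the original argument, the splitting into a block and a scalar, but write the block in a basis in which it is still stochastic. Positivity can then be used at the start. A $3\times3$ projector $P\neq I$ has either $P$ or $I-P$ of rank one, and both possibilities can be read off directly. No eigenvectors have to be found, and no Perron--Frobenius theory is needed. (The longer argument in \cite{PPTWZ} also produces the vectors $w$, which are used there to build duality functions but are not part of the theorem.)

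Sorting by rank also simplifies the second classification. Outside rank one, it is enough to apply (\ref{braid}) to a single function and to inspect one diagonal entry. This works without the Ansatz, and so completes the search left open in \cite[Section 2.4]{PPTWZ}.

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{s2} fixes notation and illustrates the reduction. Section \ref{s3} states the theorems and lemmas, and Section \ref{s4} proves them. The proof of the main theorem occupies Sections \ref{s4.1} and \ref{s4.2}.

\section{Two motivating models}\label{s2}
\subsection{Notation}\label{s2.1}
Rows and columns are ordered $11,10,01,00$. Functions are column vectors, measures are row vectors, and $\delta_i$ is the unit mass at $i$. The reflection $\rho$ is the permutation matrix exchanging $10\leftrightarrow01$. The particle-hole map $\tau$ exchanges both $10\leftrightarrow01$ and $11\leftrightarrow00$. Thus $\rho\tau$ exchanges only $11\leftrightarrow00$.

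A real square matrix $P$ is a \emph{stochastic projector} if
\[
P^2=P,\qquad P_{ij}\geq0\ \mbox{ for } i\neq j,\qquad \sum_jP_{ij}=1\ \mbox{ for all } i.
\]
As in \cite{PPTWZ}, no sign is imposed on the diagonal. However $P_{ii}=P_{ii}^2+\sum_{j\neq i}P_{ij}P_{ji}\geq0$, so the rows are probability vectors. If $P$ has rank one they are proportional, hence equal. If $P$ has full rank then $P=I$. We call a state $i$ \emph{active} if row $i$ is not $\delta_i$.

\subsection{Moving and stationary reacting particles}
Suppose that two adjacent particles annihilate with probability $s$ and otherwise coalesce. An update may place a lone particle on either site with equal probability, or it may leave it where it is. The two choices give
\[
\mat{0&\frac{1-s}2&\frac{1-s}2&s\\0&\fr&\fr&0\\0&\fr&\fr&0\\0&0&0&1}
\qquad\mbox{and}\qquad
\mat{0&\frac{1-s}2&\frac{1-s}2&s\\0&1&0&0\\0&0&1&0\\0&0&0&1}.
\]
The number of particles on the pair follows the same three-state chain in both models, and its only active state is $2$. The models are distinguished by their eigenvalue, $0$ or $1$, on the vector $(0,1,-1,0)^T$. We shall describe every reflection symmetric model by these two pieces of data.

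\section{Classifications of generators}\label{s3}
\subsection{Projectors with reflection symmetry}

\begin{theorem}[{\cite[Theorem 2]{PPTWZ}}]\label{T1}
Let $\sigma\neq I$ be a $4\times4$ stochastic projector with $\rho\sigma=\sigma\rho$. Then $\sigma$ or $\tau\sigma\tau$ belongs to one of the nine families
\[
\model{[SEP]}{1&0&0&0\\0&\fr&\fr&0\\0&\fr&\fr&0\\0&0&0&1}\qquad
\model{[BVM], $\theta\in[0,1]$}{1&0&0&0\\\theta&0&0&1-\theta\\\theta&0&0&1-\theta\\0&0&0&1}\qquad
\model{[SAVM]}{0&\fr&\fr&0\\0&1&0&0\\0&0&1&0\\0&\fr&\fr&0}
\]
\[
\model{[ACSRW], $\theta\in[0,1]$}{0&\frac{1-\theta}2&\frac{1-\theta}2&\theta\\0&\fr&\fr&0\\0&\fr&\fr&0\\0&0&0&1}\qquad
\model{[CSRWB], $\theta\in[0,\fr]$}{1-2\theta&\theta&\theta&0\\1-2\theta&\theta&\theta&0\\1-2\theta&\theta&\theta&0\\0&0&0&1}\qquad
\model{[ASRWPI], $\theta\in[0,\fr]$}{\fr-\theta&0&0&\fr+\theta\\0&\fr&\fr&0\\0&\fr&\fr&0\\\fr-\theta&0&0&\fr+\theta}
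\]
\[
\model{[SCAM], $\theta\in[0,\fr]$}{0&\theta&\theta&1-2\theta\\0&1&0&0\\0&0&1&0\\0&0&0&1}\qquad
\model{[DM], $\theta\in[0,1]$}{1-\theta&0&0&\theta\\0&1&0&0\\0&0&1&0\\1-\theta&0&0&\theta}\qquad
\model{[RM]}{\theta_1&\theta_2&\theta_2&\theta_3\\\theta_1&\theta_2&\theta_2&\theta_3\\\theta_1&\theta_2&\theta_2&\theta_3\\\theta_1&\theta_2&\theta_2&\theta_3}
\]
where in the last family $\theta_i\geq0$ and $\theta_1+2\theta_2+\theta_3=1$.
\end{theorem}

The labels are those of \cite{PPTWZ}. The first line contains the exclusion, biased voter and anti-voter models. The second contains random walks that annihilate or coalesce, that coalesce and branch, and that annihilate and immigrate in pairs. The third contains the stationary coalescence-annihilation, dimer and reshuffle models.

The proof needs one lemma.

\begin{lemma}\label{corank}
An $n\times n$ stochastic projector $P$ of rank $n-1$ has either

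(a) exactly one active state $i$, and $P_{ii}=0$; or

(b) exactly two active states $i,j$, whose rows both equal $s\delta_i+(1-s)\delta_j$ for some $s\in(0,1)$.
\end{lemma}

\subsection{Projectors obeying the braid relation}
We now drop the reflection symmetry. Let $p_t=\left(\begin{smallmatrix}t&1-t\\t&1-t\end{smallmatrix}\right)$ be the matrix that resamples one site from the Bernoulli$(t)$ law.

\begin{theorem}\label{T2}
Let $\sigma\neq I$ be a $4\times4$ stochastic projector such that $\sigma_1=\sigma\otimes I$ and $\sigma_2=I\otimes\sigma$ satisfy (\ref{braid}) for some $Q\in\R$. Up to conjugation by $\rho$, $\tau$ or $\rho\tau$, the matrix $\sigma$ belongs to one of eleven families. These are {\rm[BVM]}, {\rm[CSRWB]}, {\rm[ASRWPI]}, {\rm[DM]} with $\theta=\fr$, and
\[
\model{[ASEP]}{1&0&0&0\\0&l&r&0\\0&l&r&0\\0&0&0&1}\qquad
\model{[AVM]}{1&0&0&0\\r&0&0&l\\l&0&0&r\\0&0&0&1}\qquad
\model{[AAVM]}{0&l&r&0\\0&1&0&0\\0&0&1&0\\0&r&l&0}\qquad
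\model{[EM1]}{1&0&0&0\\0&1&0&0\\0&0&0&1\\0&0&0&1}
\]
\[
\model{[ACRW]}{0&l(1-\theta)&r(1-\theta)&\theta\\0&l&r&0\\0&l&r&0\\0&0&0&1},\qquad\quad
p_t\otimes p_t,\qquad\quad I\otimes p_t,
\]
where $l,r,\theta,t\in[0,1]$ and $l+r=1$.
\end{theorem}

Theorem 6 of \cite{PPTWZ} makes the further assumption that
\[
\sigma(00,10)=\sigma(00,01)=0\qquad\mbox{or}\qquad\sigma(10,00)=\sigma(01,00)=0.
\]
This fails for $p_t\otimes p_t$, $I\otimes p_t$ and $p_t\otimes I$ when $0<t<1$. Since $\tau$ exchanges $t$ and $1-t$, the assumption reduces our last two families to $p_1\otimes p_1$ and $I\otimes p_0$. These are the matrices [RM] and [EM2] of that theorem, which therefore follows from Theorem \ref{T2}. The full rank one family $p_t\otimes p_t$ was found separately in \cite{PPTWZ} by symbolic computation.

Like the originals, both theorems assert only that the lists are exhaustive. The matrices that we add to the second list do satisfy (\ref{braid}), with $Q=0$, because for them $\sigma_1$ and $\sigma_2$ commute.

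The proof of Theorem \ref{T2} uses two more lemmas.

\begin{lemma}\label{ranktwo}
For a stochastic projector of rank two there are probability vectors $\mu,\nu$ and a function $h$ with values in $[0,1]$ such that row $i$ equals $h(i)\mu+(1-h(i))\nu$. Moreover $h=1$ on the support of $\mu$ and $h=0$ on the support of $\nu$.
\end{lemma}

Write $x,y,z$ for the occupation variables of sites $1,2,3$. The probability that the left site of a pair is occupied after an update is the sum of the first two columns of $\sigma$. We denote it by
\[
F(x,y)=\sigma x=f_0+f_1x+f_2y+f_3xy.
\]
A function of this form is \emph{symmetric} if $f_1=f_2$ and \emph{affine} if $f_3=0$.

\begin{lemma}\label{tests}
Let $\sigma$ be a $4\times4$ stochastic projector satisfying (\ref{braid}). Then

(i) $F$ is symmetric or affine, that is
\[
D:=\big(F(10)-F(01)\big)\big(F(11)-F(10)-F(01)+F(00)\big)=0;
\]

(ii) $Q=f_1(1-f_1)+f_0f_3$, unless $F=x$;

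(iii) $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ give the same probability of returning from $000$ to $000$.
\end{lemma}

\section{Linear algebra proofs}\label{s4}
\subsection{Proof of Lemma \ref{corank}}\label{s4.1}
Since $I-P$ is a projector of rank one, $q=P-I$ has rank one and trace $-1$. Its non-zero rows are those of the active states, and each has exactly one negative entry, on the diagonal. If there is only one active state $i$, the trace gives $q_{ii}=-1$, which is (a).

Otherwise let $i\neq j$ be active. Row $j$ of $q$ is $\lambda$ times row $i$ for some $\lambda\neq0$, and $\lambda q_{ii}=q_{ji}\geq0$ shows that $\lambda<0$. For $k\neq i,j$ both $q_{ik}$ and $\lambda q_{ik}$ are non-negative, so $q_{ik}=0$. Row $k$ is also a multiple of row $i$, so $q_{kk}=0$ and $k$ is not active. Hence $q_{ij}=-q_{ii}$ and $q_{ji}=-q_{jj}$ are positive and, by the trace, add up to $1$. This is (b) with $s=q_{ji}$. \qed

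\subsection{Proof of Theorem \ref{T1}}\label{s4.2}
As $\sigma$ commutes with $\rho$, we can write
\begin{equation}\label{lump}
\sigma=\mat{a_2&\frac{a_1}2&\frac{a_1}2&a_0\\[2pt]
b_2&\frac{b_1+\gamma}2&\frac{b_1-\gamma}2&b_0\\[2pt]
b_2&\frac{b_1-\gamma}2&\frac{b_1+\gamma}2&b_0\\[2pt]
c_2&\frac{c_1}2&\frac{c_1}2&c_0},
\qquad\mbox{and set}\qquad
P=\mat{a\\b\\c}=\mat{a_2&a_1&a_0\\b_2&b_1&b_0\\c_2&c_1&c_0}.
\end{equation}
The states $2,1,0$ of $P$ are particle numbers. On functions of the particle number $\sigma$ acts as $P$, and it multiplies $(0,1,-1,0)^T$ by $\gamma$. So $P$ is a stochastic projector and $\gamma\in\{0,1\}$. Since $b_1-\gamma\geq0$, the value $\gamma=1$ requires $b=(0,1,0)$.

If $P$ has rank three it is the identity, and if it has rank one its rows are equal. If it has rank two, Lemma \ref{corank} applies. Conjugation by $\tau$ exchanges the states $2$ and $0$, so we may take the set of active states to be $\{2\}$, $\{1\}$, $\{2,1\}$ or $\{2,0\}$, and in the last case we may take $a_2\leq\fr$. Substitution into (\ref{lump}) gives the following table, in which $s\in[0,1]$.
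\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|l|l|l}
rank & active & rows of $P$ & $\gamma=0$ & $\gamma=1$\\ \hline
3 & none & $P=I$ & [SEP] & $\sigma=I$\\
2 & $\{2\}$ & $a=(0,1-s,s)$ & [ACSRW], $\theta=s$ & [SCAM], $\theta=\frac{1-s}2$\\
2 & $\{1\}$ & $b=(s,0,1-s)$ & [BVM], $\theta=s$ & impossible\\
2 & $\{2,1\}$ & $a=b=(s,1-s,0)$ & [CSRWB], $\theta=\frac{1-s}2$ & impossible\\
2 & $\{2,0\}$ & $a=c=(s,0,1-s)$, $s\leq\fr$ & [ASRWPI], $\theta=\fr-s$ & [DM], $\theta=1-s$\\
1 & & $a=b=c$ & [RM] & [SAVM]
\end{tabular}
\end{center}
These are the nine families. \qed

\subsection{Proofs of Lemmas \ref{ranktwo} and \ref{tests}}
For Lemma \ref{ranktwo}, the rows span a plane and have sum one, so they lie on a line. Let $\mu\neq\nu$ be the two outermost rows. Every row is a convex combination of these, which defines $h$. A projector fixes each of its rows, so $\mu=\mu(h)\mu+(1-\mu(h))\nu$, where $\mu(h)$ is the mean of $h$ under $\mu$. Thus $\mu(h)=1$, and likewise $\nu(h)=0$. As $0\leq h\leq1$, the statement about supports follows. \qed

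\medskip
For Lemma \ref{tests}, apply (\ref{braid}) to the function $x$. Since $\sigma_2x=x$, we obtain
\begin{equation}\label{onx}
(\sigma_1-I)(\sigma_2\sigma_1x-Qx)=0.
\end{equation}
The operator $\sigma_2$ treats $x$ as a constant and sends $y$ to $F(y,z)=(f_0+f_2z)+(f_1+f_3z)y$. Therefore
\[
\sigma_2\sigma_1x=f_0+f_1x+(f_2+f_3x)F(y,z)=(f_1+f_3z)F(x,y)+\kappa(z)\,x+u(z),
\]
where $u$ depends only on $z$ and
\[
\kappa(z)=f_1(1-f_1)+f_0f_3+f_3(f_2-f_1)z.
\]
The operator $\sigma_1$ treats $z$ as a constant and fixes $F(x,y)$, because $\sigma^2=\sigma$. So (\ref{onx}) reads
\[
\big(\kappa(z)-Q\big)\big(F(x,y)-x\big)=0\qquad\mbox{for all }x,y,z\in\{0,1\}.
\]
Either $F=x$, which is affine, or $\kappa(0)=\kappa(1)=Q$. This proves (i) and (ii). Part (iii) is the $(000,000)$ entry of (\ref{braid}), since $\sigma_1$ and $\sigma_2$ both have the entry $\sigma(00,00)$ there. \qed

\subsection{Proof of Theorem \ref{T2}}
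Reversing the three sites, or exchanging particles and holes on all of them, shows that the conjugates of $\sigma$ by $\rho$, $\tau$ and $\rho\tau$ satisfy (\ref{braid}) with the same $Q$. We may therefore apply parts (i)--(iii) of Lemma \ref{tests} to any of them. We distinguish the three possible ranks of $\sigma$.

\cs{A} \textbf{Rank one.} All rows equal one law $\pi$. Then $F$ is constant, so $Q=0$ by (ii), and $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Regard a row of this matrix as a law for $(x,y,z)$. The last factor on the left shows that $(x,y)$ has law $\pi$. The last factor on the right shows that $(y,z)$ has law $\pi$ and is independent of $x$. Hence $x$ and $y$ are independent with a common mean $t$, and $\sigma=p_t\otimes p_t$.

\cs{B} \textbf{Rank three.} Up to conjugation, Lemma \ref{corank} leaves five possibilities, in which $0<s<1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
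\begin{tabular}{c|l|l|c}
active states & their rows & $F(11),F(10),F(01),F(00)$ & $D$\\ \hline
$\{10,01\}$ & $(0,l,r,0)$ & $1,\ l,\ l,\ 0$ & $0$\\
$\{11,00\}$ & $(s,0,0,1-s)$ & $s,\ 1,\ 0,\ s$ & $2s-1$\\
$\{11,01\}$ & $(s,0,1-s,0)$ & $s,\ 1,\ s,\ 0$ & $s-1$\\
$\{11\}$ & $(0,m,n,1-m-n)$ & $m,\ 1,\ 0,\ 0$ & $m-1$\\
$\{01\}$ & $(m,1-m-n,0,n)$ & $1,\ 1,\ 1-n,\ 0$ & $n(n-1)$
\end{tabular}
\end{center}
By (i) we need $D=0$. The first line is [ASEP], the second gives [DM] with $\theta=\fr$, and the third is impossible. In the fourth $m=1$, and conjugation by $\rho$ gives $n=1$ as well, contradicting $m+n\leq1$. In the fifth $n\in\{0,1\}$, and conjugation by $\rho\tau$ gives $m\in\{0,1\}$. The values $(m,n)=(0,0)$, $(0,1)$, $(1,0)$ give respectively [ASEP] with $l=1$, [EM1], and the conjugate of [EM1] by $\rho\tau$.

\cs{C} \textbf{Rank two.} Take $\mu,\nu,h$ from Lemma \ref{ranktwo}. The supports of $\mu$ and $\nu$ are disjoint, and we are free to replace $(\mu,\nu,h)$ by $(\nu,\mu,1-h)$.

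We claim that $h$ is symmetric or affine. Since $F=\nu(x)+(\mu(x)-\nu(x))h$, this follows from (i) if $\mu(x)\neq\nu(x)$. By reflection it also follows if $\mu(y)\neq\nu(y)$. Otherwise $\mu-\nu$ annihilates $1$, $x$ and $y$, so it is a non-zero multiple of $(1,-1,-1,1)$. One of $\mu,\nu$ then charges both $10$ and $01$, and $h$ is symmetric.

\cs{C1} \emph{The function $h$ is symmetric.} If neither $\mu$ nor $\nu$ charges $\{10,01\}$, they are $\delta_{11}$ and $\delta_{00}$, and $\sigma$ is [BVM]. So suppose that $\mu$ charges this set. Then $h(10)=h(01)=1$ and $\nu$ is supported in $\{11,00\}$. Up to conjugation by $\tau$ there are three cases.
\begin{itemize}
\item $\nu=\delta_{00}$ and $\mu=(0,l,r,0)$. This is [ACRW] with $\theta=1-h(11)$.

\item $\nu=\delta_{00}$ and $\mu=(1-m-n,m,n,0)$ with $m+n<1$. Here $h=x+y-xy$ and $F=(1-n)h$. By (ii), $Q=n(1-n)$, and by reflection $Q=m(1-m)$. Thus $(m-n)(1-m-n)=0$, so $m=n$. This is [CSRWB].

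\item $\nu=(s,0,0,1-s)$ with $0<s<1$, and $\mu=(0,l,r,0)$. Updates preserve the parity of the particle number. Apart from the constant path, the only return to $000$ under $\sigma_1\sigma_2\sigma_1$ is $000\to110\to110\to000$. Under $\sigma_2\sigma_1\sigma_2$ it is $000\to011\to011\to000$. So (iii) gives $sl(1-s)=sr(1-s)$, and $l=r=\fr$. This is [ASRWPI], after conjugation by $\tau$ if $s>\fr$.
\end{itemize}

\cs{C2} \emph{The function $h$ is affine.} Suppose first that $h$ depends on both variables. Its maximum $1$ and its minimum $0$ are then attained only at two opposite corners of $\{0,1\}^2$. So $\mu$ and $\nu$ are the unit masses at these corners, and $h(11)+h(00)=h(10)+h(01)=1$. The choice $(\mu,\nu)=(\delta_{11},\delta_{00})$ gives [AVM] with $r=h(10)$. The choice $(\delta_{10},\delta_{01})$ gives [AAVM] with $l=h(11)$.

Otherwise we may assume, reflecting if necessary, that $h=x$. Then $\mu=(t,1-t,0,0)$ and $\nu=(0,0,s,1-s)$. An update keeps the left site, and makes the right site occupied with probability $t$ or $s$ according as the left site is occupied or empty. Part (iii) reads
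\[
(1-s)^3+s(1-t)(1-s)=(1-s)^2,\qquad\mbox{that is}\qquad s(1-s)(s-t)=0.
\]
Conjugation by $\tau$ replaces $(s,t)$ by $(1-t,1-s)$, so also $t(1-t)(s-t)=0$. If $s=t$ then $\sigma=I\otimes p_t$. If not, $(s,t)$ is $(0,1)$ or $(1,0)$, which give [AVM] with $r=1$ and [AAVM] with $l=1$. \qed

\end{document}
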